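\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assumption}[theo]{Assumption}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\od}{\mathrm{d}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\oW}{\overline W}
\newcommand{\BMO}{\mathrm{BMO}(S_2)}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Coupling of SDEs by a good-$\lambda$ inequality]
{Coupling estimates for stochastic differential equations by a good-$\lambda$ inequality}
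\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short joint proof of the two main coupling theorems of Geiss and Zhou. They concern
path-dependent Lipschitz equations in $\R^d$ and scalar equations with a H\"older continuous
diffusion coefficient. The proof rests on one good-$\lambda$ inequality for discounted passage
times, which covers all exponents $p\in(0,\infty)$ at once. In the H\"older case it also improves
an exponent and turns a weak type estimate into a strong one for $p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ solve the stochastic differential equation (SDE)
\begin{equation}\label{eqn:SDE}
 X_s=\xi+\int_t^s b(u,X)\,\od u+\int_t^s\sigma(u,X)\,\od W_u,\qquad s\in[t,T],
\end{equation}
whose coefficients may be random. The coupling method of Geiss and Ylinen \cite{GY} mixes $W$ with
an independent copy, in a proportion given by a function $\vp$, and compares $X$ with the resulting
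process $X^\vp$. Bounds for $X^\vp-X$ in $L_p$ translate into Malliavin and Besov regularity.
Geiss and Zhou \cite{GZ} derive their regularity results for \eqref{eqn:SDE} from two such bounds:
\begin{enumerate}[--]
\item \cite[Theorem 5.3]{GZ} for path-dependent Lipschitz coefficients, where the Lipschitz
      constant of the drift is a process of bounded mean oscillation;
\item \cite[Theorem 7.3]{GZ} for a H\"older continuous diffusion coefficient in dimension one.
\end{enumerate}
Their proofs distinguish several ranges of $p$. They combine the inequalities of
Burkholder--Davis--Gundy, Fefferman, Gronwall, and Lenglart with estimates of Gy\"ongy and
R\'asonyi \cite{GR} and an interpolation step. We prove both theorems in full without these tools.
From stochastic calculus the estimates need only It\^o's isometry and, once, It\^o's formula.
\medskip

We proceed as follows. \underline{Section \ref{sec:setting}} describes the coupling as a change of
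variables on the path space.
\medskip

\underline{Section \ref{sec:lambda}} contains the common estimate, Proposition
\ref{statement:doubling}. An It\^o process whose coefficients grow linearly in its running maximum
is unlikely to double in a short time. A doubling that takes longer contributes little once we
discount it by the time at which it occurs. Hence the Laplace transforms of the passage times
satisfy a good-$\lambda$ inequality on the whole time interval. The good-$\lambda$ technique is due
to Burkholder and Gundy \cite{BG,Bu}, and the discount plays the part of Bielecki's exponential
weight \cite{Bi}. The closest earlier estimate known to us is that of Delbaen and Tang
\cite[Theorem 2.1]{DT}, proved for $p\ge1$ by slicing the time interval and using the inequalities
of Fefferman and Burkholder--Davis--Gundy. The stochastic Gronwall inequalities in \cite{Sch,SG}
are related as well, but lose integrability when the growth rate is an unbounded random process.
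\medskip

In \underline{Section \ref{sec:Lipschitz}} the Lipschitz theorem is obtained by inserting
$X^\vp-X$ into this estimate. For Markovian coefficients and $p\ge2$ results of this kind go back
to \cite{GGG,GY}. Forward-backward systems were later treated for $p\ge 2$ in \cite{Zh}.
\medskip

\underline{Section \ref{sec:Hoelder}} treats the H\"older theorem. Above the level one a H\"older
bound is a linear bound, so that Proposition \ref{statement:doubling} applies again. Below this
level a weak $L_1$-estimate is enough. We prove it with the smoothing idea of Yamada and Watanabe
\cite{YW}, applied with the standard function $\sqrt{y^2+\delta^2}$, and the stopping argument of
Lenglart \cite{Le}. The threshold $p=3-2\theta$ of \cite{GZ} disappears from the proof and from the
result.

\section{Setting and preliminaries}\label{sec:setting}

\subsection{Notation}\ \medskip

We fix $0\le t<T<\infty$ and $d,N\ge1$. Vectors carry the euclidean norm and matrices the
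Hilbert--Schmidt norm, both written $|\cdot|$. For a path $x$ on $[t,T]$ we put
$x_s^*:=\sup_{u\in[t,s]}|x_u|$. We use $\inf\emptyset:=\infty$, $e^{-\infty}:=0$, and
$\od\lambda^p:=p\lambda^{p-1}\od\lambda$. For a random variable $Z\ge0$ one has
\[ \E Z^p=\int_0^\infty\P(Z>\lambda)\,\od\lambda^p
   \quad\mbox{and}\quad
   \|Z\|_{L_{p,\infty}}^p:=\sup_{\lambda>0}\lambda^p\,\P(Z>\lambda). \]

\subsection{The coupling}\ \medskip

Let $W$ be the coordinate process on the space $\Omega$ of continuous paths $[0,T]\to\R^N$
starting at zero, with the Wiener measure and the augmented natural filtration $(\cF_s)$.
This choice is no restriction. The filtration in \cite{GZ} is the augmented Brownian one, so that
each predictable process there is indistinguishable from a predictable functional of $W$.
(For a random coefficient one uses this for a countable dense set of values of the space variable,
extends by continuity where the assumed Lipschitz and growth bounds hold on this set, and puts zero
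elsewhere.)

On the completed product space $\Omega\times\Omega$ we denote the measure by $\P$, the coordinate
process by $\oW=(W,W')$, and its augmented natural filtration by $(\cG_s)$, with
$\cG_\infty:=\cG_T$. Objects on $\Omega$ are regarded as functions of the first coordinate. For a
measurable $\vp:[0,T]\to[0,1]$,
\[ W^\vp_s:=\int_0^s\sqrt{1-\vp(u)^2}\,\od W_u+\int_0^s\vp(u)\,\od W'_u \]
is a $(\cG_s)$-Brownian motion, and so a measure preserving map $\Omega\times\Omega\to\Omega$. The
$\vp$-coupling of a random variable, process, or coefficient $F$ on $\Omega$ is
\[ F^\vp:=F\circ W^\vp, \]
where the composition acts on the variable $\omega$. Up to null sets this is the operator of
\cite{GY,GZ}, which is written there in terms of the Haar coefficients of the path. It preserves
laws, continuity, and adaptedness, and therefore predictability.

\begin{lemm}\label{statement:transfer}
Let $X_s=\xi+\int_t^sf_u\,\od u+\int_t^sg_u\,\od W_u$ be an It\^o process on $\Omega$ with
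predictable $f,g$ and $\E\int_t^T|g_u|^2\od u<\infty$. Then
$X^\vp_s=\xi^\vp+\int_t^sf^\vp_u\,\od u+\int_t^sg^\vp_u\,\od W^\vp_u$ on $[t,T]$ a.s.
\end{lemm}

\begin{proof}
The Lebesgue integral is taken path-wise. For fixed $s$, the maps
$g\mapsto(\int_t^sg\,\od W)^\vp$ and $g\mapsto\int_t^sg^\vp\od W^\vp$ are $L_2$-isometries that
agree on simple integrands, so they coincide. Both sides of the assertion are continuous in $s$.
\end{proof}

A solution to \eqref{eqn:SDE} is a continuous $(\cF_s)$-adapted process that satisfies the equation
and, as in \cite{GZ}, $\E\int_t^T|\sigma(u,X)|^2\od u<\infty$. Our coefficients are predictable in
$(u,\omega)$ and continuous in $x$, hence jointly measurable, and they depend on $x$ only through
$x(\cdot\wedge u)$. As $u\mapsto X^\vp_{\cdot\wedge u}$ is continuous and adapted, processes like
$b(u,X^\vp)$ are predictable.

\subsection{Bounded mean oscillation}\ \medskip

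For a progressively measurable process $\ell\ge0$ let
\[ \|\ell\|_{\BMO}^2:=\sup_{s\in[t,T]}
   \Big\|\E\Big[\int_s^T\ell_u^2\,\od u\,\Big|\,\cG_s\Big]\Big\|_{L_\infty}. \]
For a process on $\Omega$ one gets the same value with $\cF_s$ in place of $\cG_s$, because $W'$ is
independent of $W$. Every stopping time $\tau\ge t$ satisfies
\begin{equation}\label{eqn:BMO}
 \E\Big[\int_{\tau\wedge T}^T\ell_u^2\,\od u\,\Big|\,\cG_\tau\Big]\le\|\ell\|_{\BMO}^2
 \quad\mbox{a.s.}
\end{equation}
This is immediate if $\tau$ takes finitely many values, and follows in general by approximation
from above and monotone convergence.

\section{A good-$\lambda$ estimate for It\^o processes}\label{sec:lambda}

\begin{prop}\label{statement:doubling}
Let $\kappa,L\ge0$, and let $Y_s=Y_t+\int_t^sf_u\,\od u+\int_t^sg_u\,\od\oW_u$, $s\in[t,T]$, be an
It\^o process in $\R^d$ such that
\[ |f_u|\le\alpha_u+\ell_u\,(\kappa\vee Y_u^*)
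   \quad\mbox{and}\quad
   |g_u|\le\gamma_u+L\,(\kappa\vee Y_u^*), \]
where $\alpha,\gamma,\ell\ge0$ are progressively measurable and $\|\ell\|_{\BMO}\le L$. Put
\[ G_s:=|Y_t|+\int_t^s\alpha_u\,\od u+\Big(\int_t^s\gamma_u^2\,\od u\Big)^{\frac12}. \]
Then for each $p\in(0,\infty)$ there is a
$C_{\eqref{eqn:doubling}}=C_{\eqref{eqn:doubling}}(p,T,L)>0$, increasing in $T$, with
\begin{equation}\label{eqn:doubling}
 \E(Y_T^*)^p\le C_{\eqref{eqn:doubling}}\,\E\big[G_T^p+(\kappa\wedge Y_T^*)^p\big].
\end{equation}
\end{prop}

\begin{proof}
We may assume $G_T<\infty$ a.s., so that $G$ is continuous. Let $\ve:=2^{-p-1}/(3+4L)$ and, for
$\lambda>0$,
\[ \tau_\lambda:=\inf\{s\in[t,T]:|Y_s|>\lambda\}
   \quad\mbox{and}\quad
   v(\lambda):=\E e^{-\tau_\lambda/\ve^3}. \]
Then
\begin{equation}\label{eqn:v}
 e^{-T/\ve^3}\,\P(Y_T^*>\lambda)\le v(\lambda)\le\P(Y_T^*>\lambda).
\end{equation}

(a) \underline{A fast doubling is unlikely.} Fix $\lambda>0$ with $\lambda\ge\kappa$ and let
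$J:=(\tau_\lambda,\eta]$, where
\[ \eta:=\tau_{2\lambda}\wedge(\tau_\lambda+\ve^2)\wedge\inf\{s:G_s>\ve\lambda\}\wedge T. \]
If $J$ is not empty, then its length is at most $\ve^2$, $G_\eta\le\ve\lambda$, and
$\kappa\vee Y^*_\eta\le2\lambda$. Therefore
\[ \int_J|f_u|\,\od u\le\ve\lambda+2\ve\lambda\Big(\int_J\ell_u^2\,\od u\Big)^{\frac12}
   \quad\mbox{and}\quad
   \Big(\int_J|g_u|^2\od u\Big)^{\frac12}\le\ve\lambda+2L\ve\lambda. \]
By \eqref{eqn:BMO}, It\^o's isometry, and the Cauchy--Schwarz inequality,
\[ \E\Big[\Big|\int_J\od Y_u\Big|\,\Big|\,\cG_{\tau_\lambda}\Big]\le(2+4L)\,\ve\lambda. \]
On the event
\[ A:=\{G_T\le\ve\lambda,\ \tau_{2\lambda}\le(\tau_\lambda+\ve^2)\wedge T\} \]
we have $\eta=\tau_{2\lambda}$ and $|Y_t|<\lambda$. Hence $|Y_{\tau_\lambda}|=\lambda$ and
$|Y_\eta|=2\lambda$ on $A$, so that $|\int_J\od Y_u|\ge\lambda$ there. Markov's inequality gives
$\P(A\,|\,\cG_{\tau_\lambda})\le(2+4L)\ve$.
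\smallskip

(b) \underline{A slow doubling is discounted.} On $\{G_T\le\ve\lambda\}\setminus A$ one has
$\tau_{2\lambda}=\infty$ or $\tau_{2\lambda}>\tau_\lambda+\ve^2$. As $e^{-1/\ve}\le\ve$, we get on
the whole space
\[ e^{-\tau_{2\lambda}/\ve^3}\le\1_{\{G_T>\ve\lambda\}}+e^{-\tau_\lambda/\ve^3}(\1_A+\ve). \]
We take expectations and use (a) and $(3+4L)\ve=2^{-p-1}$ to obtain
\begin{equation}\label{eqn:good_lambda}
 v(2\lambda)\le2^{-p-1}v(\lambda)+\P(G_T>\ve\lambda)+\P(\kappa\wedge Y_T^*>\lambda).
\end{equation}
The last term vanishes for $\lambda\ge\kappa$. By \eqref{eqn:v} it makes \eqref{eqn:good_lambda}
true for $0<\lambda<\kappa$ as well.
\smallskip

(c) \underline{Integration.} For $R>0$ the integral $I(R):=\int_0^Rv(\lambda)\,\od\lambda^p$ is
finite, and \eqref{eqn:good_lambda} yields
\[ I(R)\le I(2R)=2^p\int_0^Rv(2\lambda)\,\od\lambda^p
   \le\tfrac12I(R)+2^p\,\E\big[(G_T/\ve)^p+(\kappa\wedge Y_T^*)^p\big]. \]
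Subtracting $\frac12I(R)$, letting $R\to\infty$, and using \eqref{eqn:v}, we arrive at
\eqref{eqn:doubling} with the constant $2^{p+1}\ve^{-p}e^{T/\ve^3}$.
\end{proof}

\section{Coupling of SDEs - Lipschitz coefficients}\label{sec:Lipschitz}

We write \cite[Assumption 5.1]{GZ} with running maxima, which includes the non-anticipation
condition.

\begin{assumption}\label{ass:Lipschitz}
The maps $b$ and $\sigma$ on $[t,T]\times\Omega\times C([t,T];\R^d)$ take values in $\R^d$ and
$\R^{d\times N}$, are predictable for each fixed path, and satisfy
\begin{align*}
 |b(s,\omega,x)-b(s,\omega,y)|&\le L_b(s,\omega)\,(x-y)_s^*,
   &|b(s,\omega,x)|&\le K_b(1+x_s^*),\\
 |\sigma(s,\omega,x)-\sigma(s,\omega,y)|&\le L_\sigma\,(x-y)_s^*,
   &|\sigma(s,\omega,x)|&\le K_\sigma(1+x_s^*).
\end{align*}
Here $L_\sigma,K_b,K_\sigma\ge0$ are constants, and $L_b\ge 0$ is progressively measurable with
$\|L_b\|_{\BMO}<\infty$.
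\end{assumption}

\begin{theo}[{\cite[Theorem 5.3]{GZ}}]\label{statement:Lipschitz}
Let $X$ solve \eqref{eqn:SDE} under Assumption \ref{ass:Lipschitz}, let $\vp:[0,T]\to[0,1]$ be
measurable, and let $p\in(0,\infty)$. Then
\begin{equation}\label{eqn:Lipschitz}
\begin{split}
 \|(X^\vp-X)_T^*\|_{L_p}\le C_{\eqref{eqn:Lipschitz}}\bigg[
 &\|\vp\|_{L_2([t,T])}\,\|1+|\xi|\|_{L_p}+\|\xi^\vp-\xi\|_{L_p}\\
 &+\Big\|\int_t^T|(b(u,X))^\vp-b(u,X^\vp)|\,\od u\Big\|_{L_p}\\
 &+\Big\|\Big(\int_t^T|(\sigma(u,X))^\vp-\sigma(u,X^\vp)|^2\od u\Big)^{\frac12}\Big\|_{L_p}\bigg],
\end{split}
\end{equation}
where $C_{\eqref{eqn:Lipschitz}}$ depends only on $(p,T,\|L_b\|_{\BMO},L_\sigma,K_b,K_\sigma)$.
\end{theo}

\begin{proof}
By the growth conditions, Proposition \ref{statement:doubling} applies to $X$ with $\kappa=1$,
$\alpha=\gamma=0$, $\ell\equiv2K_b$, and $L=2(K_b\sqrt T\vee K_\sigma)$. Thus
\begin{equation}\label{eqn:moment}
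 \|1+X_T^*\|_{L_p}\le C_{\eqref{eqn:moment}}(p,T,K_b,K_\sigma)\,\|1+|\xi|\|_{L_p}.
\end{equation}
Write $b_u:=b(u,X)$ and $\sigma_u:=\sigma(u,X)$. By Lemma \ref{statement:transfer}, the process
$Y:=X^\vp-X$ has the drift $f_u=b_u^\vp-b_u$ and, with respect to $\oW$, the diffusion coefficient
\[ g_u=(\sigma_u^\vp-\sigma_u)Q_u+\sigma_u\big(Q_u-(I_N,0)\big)
   \quad\mbox{with}\quad
   Q_u:=\big(\sqrt{1-\vp(u)^2}\,I_N,\ \vp(u)I_N\big). \]
The rows of $Q_u$ are orthonormal and $1-\sqrt{1-\vp^2}\le\vp$, so that
$|g_u|\le|\sigma_u^\vp-\sigma_u|+\sqrt2\,\vp(u)|\sigma_u|$. The Lipschitz conditions now give
$|f_u|\le\alpha_u+L_b(u)Y_u^*$ and $|g_u|\le\gamma_u+L_\sigma Y_u^*$ with
\[ \alpha_u:=|b_u^\vp-b(u,X^\vp)|,\qquad
   \gamma_u:=|\sigma_u^\vp-\sigma(u,X^\vp)|+\sqrt2K_\sigma\vp(u)(1+X_u^*). \]
Proposition \ref{statement:doubling} with $\kappa=0$ bounds $\|Y_T^*\|_{L_p}$ by a multiple of
$\|G_T\|_{L_p}$, where
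\begin{multline*}
 G_T\le|\xi^\vp-\xi|+\int_t^T\alpha_u\,\od u
   +\Big(\int_t^T|\sigma_u^\vp-\sigma(u,X^\vp)|^2\od u\Big)^{\frac12}\\
   +\sqrt2K_\sigma\|\vp\|_{L_2([t,T])}(1+X_T^*).
\end{multline*}
The quasi-triangle inequality in $L_p$ and \eqref{eqn:moment} complete the proof.
\end{proof}

\section{Coupling of SDEs - H\"older diffusion coefficients on the line}\label{sec:Hoelder}

Now $d=N=1$, and the coefficients in \eqref{eqn:SDE} are of the form $b(u,X_u)$ and
$\sigma(u,X_u)$.

\begin{assumption}\label{ass:Hoelder}
The map $b:[t,T]\times\Omega\times\R\to\R$ is predictable for each fixed $x$, the map
$\sigma:[t,T]\times\R\to\R$ is Borel measurable, and
\begin{align*}
 |b(s,\omega,x)-b(s,\omega,y)|&\le L_b|x-y|, &|b(s,\omega,x)|&\le K_b(1+|x|),\\
 |\sigma(s,x)-\sigma(s,y)|&\le L_\sigma|x-y|^\theta, &|\sigma(s,x)|&\le K_\sigma(1+|x|)
\end{align*}
for some $\theta\in[\frac12,1)$ and constants $L_b,L_\sigma,K_b,K_\sigma\ge0$.
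\end{assumption}

\begin{theo}\label{statement:Hoelder}
Let $X$ solve \eqref{eqn:SDE} under Assumption \ref{ass:Hoelder}, let $c\in[t,T]$, and let
$\vp:[0,T]\to[0,1]$ be measurable and vanish on $(c,T]$. Put $S:=(X^\vp-X)_T^*$ and
$\Gamma:=\Delta+\Lambda$, where
\[ \Delta:=(X^\vp-X)_c^*\quad\mbox{and}\quad
   \Lambda:=\int_c^T|b^\vp(u,X_u^\vp)-b(u,X_u^\vp)|\,\od u. \]
\begin{enumerate}[{\rm (1)}]
\item For $p\in(0,1)$ we have
      $\displaystyle\|S\|_{L_p}\le\frac{e^{L_bT}}{p\,(1-p)^{1/p}}\,\|\Gamma\|_{L_p}$.
\smallskip
\item We have $\|X_T^\vp-X_T\|_{L_1}\le e^{L_bT}\|\Gamma\|_{L_1}$.
\smallskip
\item For $p\in[1,\infty)$ and $r\in(0,1]$ with $r<p$ we have
      \begin{equation}\label{eqn:strong}
       \|S\|_{L_p}\le C_{\eqref{eqn:strong}}(T,L_b,L_\sigma,p,r)
       \big[\|\Gamma\|_{L_p}+(\E\Gamma^r)^{\frac1p}\big].
      \end{equation}
\item For $p\in[1,\infty)$ we have
      \begin{equation}\label{eqn:weak}
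       \|S\|_{L_{p,\infty}}\le C_{\eqref{eqn:weak}}(T,L_b,L_\sigma,p)
       \big[\|\Gamma\|_{L_p}+(\E\Gamma)^{\frac1p}\big].
      \end{equation}
\end{enumerate}
\end{theo}

\begin{rema}
This contains \cite[Theorem 7.3]{GZ}. Items (1) and (2) are the same, including the constants.
Item (3) there is the case $r=\min\{1,p/(3-2\theta)\}$, which is admissible since $3-2\theta>1$.
Item (4) there is the case of $p<3-2\theta$ and a deterministic $b$, for which $\Lambda=0$. For
$1<p<3-2\theta$ the choice $r=1$ in \eqref{eqn:strong} improves on both of these items.
\end{rema}

\subsection{Proof of Theorem \ref{statement:Hoelder}}\ \medskip

Let $Y:=X^\vp-X$, $\alpha_u:=|b^\vp(u,X_u^\vp)-b(u,X_u^\vp)|$, and
$\Gamma_s:=\Delta+\int_c^s\alpha_u\,\od u$, so that $\Gamma_T=\Gamma$. On $[c,T]$ the Brownian
motions $W^\vp$ and $W$ have the same increments. By Lemma \ref{statement:transfer} we have on this
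interval
\begin{equation}\label{eqn:difference}
 \od Y_u=f_u\,\od u+g_u\,\od W_u\quad\mbox{with}\quad
 |f_u|\le\alpha_u+L_b|Y_u|,\quad|g_u|\le L_\sigma|Y_u|^\theta.
\end{equation}

\begin{lemm}\label{statement:tail}
For $F\in\cG_c$, a stopping time $\tau$ with values in $[c,T]$, and $0<\mu\le\lambda$ one has
\begin{align}
 \E[\1_F|Y_\tau|]&\le e^{L_bT}\,\E[\1_F\Gamma_\tau],\label{eqn:L1}\\
 \P(S>\lambda)&\le\P(\Gamma>\mu)+\frac{e^{L_bT}}{\lambda}\,\E[\Gamma\wedge\mu].\label{eqn:tail}
\end{align}
\end{lemm}

\begin{proof}
For $\delta>0$ the function $h_\delta(y):=\sqrt{y^2+\delta^2}$ satisfies
$|y|\le h_\delta(y)\le|y|+\delta$ and $|h_\delta'|\le1$. Moreover,
\[ |y|\,h_\delta''(y)=\frac{\delta^2|y|}{(y^2+\delta^2)^{3/2}} \]
lies in $[0,1]$ and tends to zero for every $y\in\R$ as $\delta\downarrow0$. By It\^o's formula and
\eqref{eqn:difference}, the drift of $e^{-L_b(u-c)}h_\delta(Y_u)$ is at most
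$\alpha_u+\frac12L_\sigma^2|Y_u|^{2\theta}h_\delta''(Y_u)$. Let
$\rho_n:=\tau\wedge\inf\{s\in[c,T]:|Y_s|>n\}$. On $(c,\rho_n]$ we have $|Y|\le n$, so that the
stochastic integral has mean zero. Using $2\theta\ge1$ we get
\[ e^{-L_bT}\,\E[\1_F|Y_{\rho_n}|]\le\delta+\E[\1_F\Gamma_\tau]
   +\frac{L_\sigma^2n^{2\theta-1}}2\,\E\int_c^T|Y_u|\,h_\delta''(Y_u)\,\od u. \]
Dominated convergence for $\delta\downarrow0$, followed by Fatou's lemma for $n\to\infty$, gives
\eqref{eqn:L1}.

For \eqref{eqn:tail} we choose
\[ F:=\{\Delta\le\mu\}\quad\mbox{and}\quad
   \tau:=\inf\{s\in[c,T]:|Y_s|>\lambda\mbox{ or }\Gamma_s>\mu\}\wedge T. \]
Then $\1_F\Gamma_\tau\le\Gamma\wedge\mu$. On $\{S>\lambda,\Gamma\le\mu\}\subseteq F$ we have
$\Delta\le\lambda$, so that $|Y|$ exceeds $\lambda$ after time $c$ and $|Y_\tau|\ge\lambda$. Now
\eqref{eqn:L1} gives $\lambda\,\P(S>\lambda,\Gamma\le\mu)\le e^{L_bT}\E[\Gamma\wedge\mu]$.
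\end{proof}

\begin{proof}[Proof of Theorem \ref{statement:Hoelder}]
(2) is \eqref{eqn:L1} for $\tau=T$ and $F=\Omega\times\Omega$.
\smallskip

(1) We repeat the computation behind the constant in Lenglart's inequality, cf.\
\cite[Exercise IV.4.30]{RY} and \cite{GS}. With $k:=e^{L_bT}/p\ge1$ and $\lambda=k\mu$, inequality
\eqref{eqn:tail} reads
\[ \P(S/k>\mu)\le\P(\Gamma>\mu)+p\,\E[1\wedge(\Gamma/\mu)]. \]
Since $\int_0^\infty(1\wedge\frac x\mu)\,\od\mu^p=\frac{x^p}{1-p}$ for $x\ge0$, integration yields
\[ \E(S/k)^p\le\Big(1+\frac p{1-p}\Big)\E\Gamma^p=\frac{\E\Gamma^p}{1-p}. \]

(3) For $r\in(0,1]$, inequality \eqref{eqn:tail} with $\mu=\lambda$ implies
\begin{equation}\label{eqn:tail_r}
 \P(S>\lambda)\le2e^{L_bT}\,\E[1\wedge(\Gamma/\lambda)]\le2e^{L_bT}\lambda^{-r}\,\E\Gamma^r.
\end{equation}
For $r<p$ we integrate over $\lambda\in(0,1)$ and obtain
\[ \E(1\wedge S)^p\le\frac{2p\,e^{L_bT}}{p-r}\,\E\Gamma^r. \]
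By \eqref{eqn:difference} and $|y|^\theta\le1\vee|y|$, Proposition \ref{statement:doubling} applies
to $Y$ on $[c,T]$ with $\kappa=1$, $\gamma=0$, $\ell\equiv L_b$, and $L=L_b\sqrt T\vee L_\sigma$
(for $c=T$ nothing is needed). Here $G_T\le\Gamma$, and therefore
\[ \E S^p\le\E\Delta^p+\E\sup_{s\in[c,T]}|Y_s|^p
   \le\E\Gamma^p+C_{\eqref{eqn:doubling}}\,\E\big[\Gamma^p+(1\wedge S)^p\big]. \]
The last two displays prove \eqref{eqn:strong}.
\smallskip

(4) Take $r=1$, in \eqref{eqn:tail_r} if $p=1$ and in \eqref{eqn:strong} if $p>1$.
\end{proof}

\subsection{An application to the cut-off coupling}\ \medskip

For $1<p<3-2\theta$ the following rate is obtained in \cite[Corollary 7.11]{GZ} only in
$L_{p,\infty}$.

\begin{coro}
Let $X$ solve \eqref{eqn:SDE} under Assumption \ref{ass:Hoelder} with a deterministic $b$. Let
$p\in(1,\infty)$ and $\vp=\1_{(a,c]}$ with $t\le a<c\le T$. Then
\begin{equation}\label{eqn:rate}
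 \|(X^\vp-X)_T^*\|_{L_p}\le C_{\eqref{eqn:rate}}\,(c-a)^{\frac1{2p}}\,(1+\|\xi\|_{L_p}),
\end{equation}
where $C_{\eqref{eqn:rate}}$ depends only on $(T,L_b,L_\sigma,K_b,K_\sigma,p)$.
\end{coro}

\begin{proof}
As $W^\vp=W$ on $[0,a]$ and $X$ is adapted, $X^\vp=X$ on $[t,a]$ a.s. Hence
$\Gamma=\Delta\le Z+Z^\vp$ with $Z:=\sup_{s\in[a,c]}|X_s-X_a|$. We apply Proposition
\ref{statement:doubling} to $X-X_a$ on $[a,c]$ with $\kappa=L=0$, $\ell\equiv 0$,
$\alpha_u=|b(u,X_u)|$, and $\gamma_u=|\sigma(u,X_u)|$. Together with \eqref{eqn:moment}, which used
only the growth conditions, this gives
\[ \E\Gamma\le\|\Gamma\|_{L_p}\le2\|Z\|_{L_p}
   \le C(p,T,K_b,K_\sigma)\,\sqrt{c-a}\,(1+\|\xi\|_{L_p}). \]
It remains to use \eqref{eqn:strong} with $r=1$.
\end{proof}

\end{document}
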